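# Entropy decay for graphop McKean–Vlasov equations from Wirtinger's inequality alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuehn and Wöhrer proved that weakly coupled McKean–Vlasov equations on graphops converge exponentially in entropy to the uniform state. Their proof rests on two imported theorems: the logarithmic Sobolev inequality on the torus and the Csiszár–Kullback–Pinsker inequality. We give a one-page proof that imports neither. Its only functional-inequality input is Wirtinger's inequality. It covers every dimension and twice the stated coupling range. For the noisy Kuramoto model, the same argument gives global stability up to the linear instability threshold.

## 1. The theorem

### Setting

Let $U=(\mathbb R/L\mathbb Z)^d$ and $\lambda=4\pi^2/L^2$. An unadorned $\int$ denotes the **average** over $U$. Convolutions and Fourier coefficients use the same normalised measure. For a density $u$, meaning $u\ge0$ and $\int u=1$, put
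$$
H(u)=\int u\log u,\qquad I(u)=\int\frac{|\nabla u|^2}{u},\qquad m(u)=\int|u-1|\le 2 .
$$

Let $(\Omega,\mu)$ be a probability space. Let $A$ be a graphop with finite numerical radius, that is, a bounded, self-adjoint, positivity-preserving operator on $L^2(\mu)$. Its numerical radius is
$$
n(A)=\sup\{\langle Af,f\rangle:\|f\|_{L^2(\mu)}=1\}.
$$
Let $D\in W^{2,\infty}(U)$ and $\kappa>0$. In terms of $u=\rho/\rho_\infty=L^d\rho$, the graphop McKean–Vlasov equation for $u(t,x,\xi)$ is
$$
\partial_tu=\Delta u+\kappa\operatorname{div}(uV),\qquad V=\nabla D*Au=A(\nabla D*u). \tag{1}
$$
Here $A$ acts on $\xi\in\Omega$, while convolution and spatial derivatives act on $x\in U$.

A *classical solution* is a jointly measurable solution such that, for almost every $\xi$:

- $u(\cdot,\cdot,\xi)$ is continuous on $[0,\infty)\times U$ and is a density at each time;
- for $t>0$ it is positive, $C^1$ in $t$ and $C^2$ in $x$.

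These are the solutions that [KW, §3.1] associates with admissible initial data. The stability theorem is an estimate on such solutions, and their construction is a separate matter. The entropy $\hat H(\rho(t)|\rho_\infty)$ of [KW] is
$$
\hat H(t)=\int_\Omega H\big(u(t,\cdot,\xi)\big)\,d\mu(\xi).
$$

**Theorem.** *Let $K=\kappa\|\Delta D\|_\infty\,n(A)$, and suppose that $K<\lambda$. Every classical solution of (1) with $\hat H(0)<\infty$ satisfies*
$$
\hat H(t)\le e^{-(\lambda-K)t}\,\hat H(0),\qquad t\ge0 .
$$

The main theorem of Kuehn and Wöhrer [KW, §3.2] assumes $K<\lambda/2$ and gives the rate $\lambda-2K$. It is therefore contained in this statement.

### Previous proofs

The proof in [KW] extends the homogeneous argument of Carrillo, Gvalani, Pavliotis and Schlichting [CGPS, Proposition 3.1]. It is the simplest earlier proof I know. After differentiating the entropy, it quotes the logarithmic Sobolev inequality $\lambda H\le I$ and Pinsker's inequality $m^2\le2H$.

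The first citation carries most of the difficulty. Indeed, for $D=0$ the theorem is equivalent to it, as one sees by differentiating at $t=0$.

On the circle, the logarithmic Sobolev inequality is known in the sharp form $2\lambda H\le I$. It has been proved by a variational argument [R], by Fourier expansions [W], by differentiating along the heat flow [EY, DGJ], and recently through a cubic Sobolev inequality [FI]. A tensorisation theorem then passes from the circle to $U$.

### What is new

The contribution is the proof. We keep the standard first step of differentiating the entropy. The rest changes as follows.

| Task | Earlier proof | This proof |
|---|---|---|
| Bound $H$ by $I$ | Logarithmic Sobolev theorem on the circle, then tensorisation | Expand one square, directly in dimension $d$ |
| Bound $m^2$ | Pinsker's inequality | Cauchy–Schwarz and Wirtinger |
| Average over the network | Differentiate under the $\xi$-integral, then apply Gronwall | Integrate a pointwise inequality |

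The main simplification is the first. An explicit vector field reduces the logarithmic Sobolev inequality to Wirtinger's, with exactly the constant that the theorem needs. No auxiliary flow, extremiser or tensorisation theorem is involved.

I do not claim the improved constants in the Theorem as new: inserting the sharp logarithmic Sobolev inequality into the proof in [KW] gives the rate $2(\lambda-K)$. The one-dimensional coupling range in Section 4 does go beyond what that substitution gives.

**Sources of the ideas.** The steps "use $\log s\le s-1$, integrate by parts, complete a square" follow Cordero-Erausquin's transport proof of the Gaussian logarithmic Sobolev inequality [C]. Our vector field is the displacement of a centred periodic Knothe map. Klartag [K] used the Knothe map for transport inequalities on the cube. In one dimension, the first identity in (4) below reflects the known equality between the Wasserstein distance to the uniform measure and the $L^2$ discrepancy (see [G]). Part (b) of the Lemma is a case of an inequality of Guillin, Léonard, Wu and Yao [GLWY, §3]. None of these results is assumed below.

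## 2. One lemma

Parseval's identity gives Wirtinger's inequality:
$$
\lambda\int f^2\le\int|\nabla f|^2\qquad\text{if } f\in C^1(U)\text{ and }\int f=0. \tag{2}
$$
We use it both on $U$ and on a single circle.

**Lemma.** *Every positive density $u\in C^1(U)$ satisfies*
$$
\text{(a)}\quad \lambda H(u)\le I(u),\qquad\qquad\text{(b)}\quad\lambda\, m(u)^2\le I(u).
$$

*Proof.* (a) Let $p_i(x_1,\dots,x_i)$ be the average of $u$ over $x_{i+1},\dots,x_d$, so that $p_0=1$ and $p_d=u$. The ratio $p_i/p_{i-1}$ has average $1$ in $x_i$. Hence there is a unique periodic function $\psi_i(x_1,\dots,x_i)$, of average zero in $x_i$, such that
$$
p_i=p_{i-1}(1+\partial_i\psi_i).
$$
Put $\psi=(\psi_1,\dots,\psi_d)$. Since $\log u=\sum_i\log(1+\partial_i\psi_i)\le\operatorname{div}\psi$, we have
$$
H(u)\le Q:=\int u\operatorname{div}\psi=-\int\nabla u\cdot\psi. \tag{3}
$$

If $f$ depends only on $x_1,\dots,x_i$, then $\int uf=\int p_{i-1}(1+\partial_i\psi_i)f$. Taking $f=\psi_i^2$ and $f=\partial_i\psi_i$ gives
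$$
\int u\,\psi_i^2=\int p_{i-1}\psi_i^2,
\qquad
\int u\,\partial_i\psi_i=\int p_{i-1}(\partial_i\psi_i)^2, \tag{4}
$$
because the remaining terms, $\partial_i(p_{i-1}\psi_i^3/3)$ and $\partial_i(p_{i-1}\psi_i)$, integrate to zero.

The weight $p_{i-1}$ does not depend on $x_i$. We may therefore apply (2) in the variable $x_i$ and sum over $i$, obtaining $\lambda\int u|\psi|^2\le Q$. Consequently
$$
0\le\int u\,|\nabla\log u+\lambda\psi|^2
=I(u)-2\lambda Q+\lambda^2\int u|\psi|^2
\le I(u)-\lambda Q. \tag{5}
$$
Together with (3), this proves (a).

(b) Put $a=\int\sqrt u$. By Cauchy–Schwarz and (2),
$$
m(u)^2\le\int(\sqrt u-1)^2\int(\sqrt u+1)^2
=4(1-a^2)=4\int(\sqrt u-a)^2\le\frac{I(u)}\lambda.\qquad\square
$$

## 3. Proof of the Theorem

Evaluate $H$, $I$ and $m$ at $u(t,\cdot,\xi)$, so that they become functions of $(t,\xi)$. For almost every $\xi$, the function $H$ is continuous for $t\ge0$. For $t>0$, equation (1) and integration by parts give
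$$
\partial_tH=-I+J,\qquad J:=-\kappa\int\nabla u\cdot V=\kappa\int(u-1)\operatorname{div}V .
$$

Fix $t>0$. By dominated convergence, $x\mapsto(\nabla D*u)(t,x,\cdot)$ is $C^1$ with values in $L^2(\mu)$, so its derivatives commute with $A$. Since $\int\Delta D=0$, it follows that
$$
\operatorname{div}V=A\big(\Delta D*(u-1)\big).
$$
Now $|\Delta D*(u-1)|\le\|\Delta D\|_\infty\, m$, and $A$ preserves order. Thus $|J|\le\kappa\|\Delta D\|_\infty\,m\,Am$ almost everywhere. By the definition of $n(A)$,
$$
\int_\Omega|J|\,d\mu\le K\int_\Omega m^2\,d\mu\le4K. \tag{6}
$$

Put $\alpha=\lambda-K$. A convex combination of the two parts of the Lemma gives $I\ge\alpha H+Km^2$. Hence
$$
\partial_t\big(e^{\alpha t}H\big)\le e^{\alpha t}\big(J-Km^2\big). \tag{7}
$$
By (6), the right side is integrable over $(0,T)\times\Omega$, and its integral is at most zero. Integrating (7) first in $t$ and then in $\xi$ gives $e^{\alpha T}\hat H(T)\le\hat H(0)$ for every $T>0$. $\square$

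## 4. A by-product on the circle

This section is not needed for the Theorem. When $d=1$ we have $\psi'=u-1$, so (3) and (5) read
$$
H(u)\le\int(u-1)^2\le\frac{I(u)}\lambda. \tag{8}
$$
This lets us replace $\|D''\|_\infty$ by the largest Fourier coefficient of $D''$.

**Corollary.** *For $d=1$, the Theorem holds with $K$ replaced by*
$$
K_*=\kappa\,n(A)\sup_{k\in\mathbb Z}\big|\widehat{D''}(k)\big|\le K .
$$

*Proof.* Positivity gives $|\langle Af,f\rangle|\le\langle A|f|,|f|\rangle$. Since $A$ is self-adjoint, it follows that $\|A\|_{2\to2}=n(A)$. Write $Q=\int(u-1)^2$. Cauchy–Schwarz on $U\times\Omega$ and Parseval's identity in $x$ give
$$
\int_\Omega|J|\,d\mu\le K_*\int_\Omega Q\,d\mu .
$$
With $\alpha=\lambda-K_*$, inequality (8) gives $I\ge\alpha H+K_*Q$. So (7) holds with $K_*Q$ in place of $Km^2$. We integrate as before. This is legitimate by Fubini–Tonelli, because $Q\ge0$ and $J$ is integrable by (6), which holds for every value of $K$. $\square$

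For the noisy Kuramoto model, $L=2\pi$ and $D=-\cos x$, so $\lambda=1$ and $K_*=\kappa n(A)/2$. Therefore
$$
\hat H(t)\le e^{-(1-\kappa n(A)/2)t}\,\hat H(0)\qquad\text{whenever }\kappa\,n(A)<2 .
$$
The condition in [KW] is $\kappa n(A)<1/2$. It becomes $\kappa n(A)<1$ if the sharp logarithmic Sobolev constant is used.

The value $2$ is the linear instability threshold (compare [GJKM]). Indeed, on perturbations $f(t,\xi)\cos x$, the linearisation of (1) at $u=1$ is $\partial_tf=(\kappa A/2-1)f$, and $n(A)$ is the top of the spectrum of $A$.
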